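# The exact threshold for consistent variable selection in high-dimensional nonparametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the $s$ relevant variables of a smooth function of $d$ variables observed in Gaussian white noise. Comminges and Dalalyan gave a sufficient and a necessary condition for consistency, and the sample sizes in their two conditions differ by a factor that is exponential in $s$. We close this gap. Whenever $\log s=o(\log d)$, we identify a critical sample size $n^*$ such that the minimax probability of error tends to $0$ for $n\ge(1+\varepsilon)n^*$ and to $1$ for $n\le(1-\varepsilon)n^*$. The optimal selector needs no bound on $s$.

For fixed $s$, this gives the exact constants in the separation rates. For growing $s$, it locates the largest admissible intrinsic dimension up to an additive constant. We also show that, in regression with random design, the sufficient condition of Comminges and Dalalyan is not tight: more than twice as many variables can be recovered.

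## 1. Introduction

A regression function of very many variables often depends on only a few of them, and one would like to know how much data it takes to find out which. Without a parametric model, the first consistent procedures [1, 9] required the ambient dimension $d$ to be at most of order $\log n$. Comminges and Dalalyan [4] showed that $d$ may be almost exponential in $n$, whereas the intrinsic dimension $s$ can be at most of order $\log n$. Their functions have Sobolev radius $L$, and each relevant variable carries energy at least $\kappa$. We write $\vartheta=L/\kappa$.

Their work leaves three gaps.

1. For fixed $s$, it places the critical value of $s\log d/(n\kappa)$ between $1/8$ and $2$.
2. For polynomial $d$, it places the critical value of $s/\log n$ between two different functions of $\vartheta$. For $\vartheta=2$ their values are about $1.13$ and $1.41$.
3. For random design and growing $s$, it gives only a sufficient condition, which the authors expected to be tight.

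Sharp selection boundaries have since been found for more structured problems. These include sparse additive models [3, 5], ANOVA models in which every active component is itself separated from zero [16], and disjoint groups of Gaussian means [2]. In these problems, different hypotheses concern disjoint sets of coefficients. In the model of [4], the energy of one variable can be spread over $2^{s-1}$ interactions, and one interaction can serve many variables. Jiang and Tokdar [7] proved consistency of a Bayesian selector for fixed $s$, without addressing sharpness. To our knowledge, the three gaps have remained open.

Our results are as follows.

- In white noise there is a zero–one law at a threshold $n\kappa=\nu^*(s,d,\vartheta)$ defined by explicit convex programs. It holds for bounded and for growing $s$ and $\vartheta$.
- For fixed $s$ and $\vartheta$, the critical value of $s\log d/(n\kappa)$ is $1/2$.
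- For fixed $\kappa$ and $L$, and a wide range of $d$, the critical intrinsic dimension is
$$\frac{2\log n-\log\log d+\frac12\log\log n}{H(\vartheta)}+O(1).$$
The entropy $H(\vartheta)$ lies strictly between the two exponents of [4]. For $\vartheta=2$ and polynomial $d$, the critical ratio $s/\log n$ is about $1.18$.
- With random design, the same leading term is attainable. This disproves the expectation stated in [4].

Several ingredients are classical. Least favourable Gaussian priors go back to Pinsker [14], and weighted $\chi^2$ tests derived from extremal problems are developed in [6]. Splitting a support into a revealed and a hidden part is standard in information-theoretic support recovery; see Scarlett and Cevher [15]. Our contribution is to make these tools match exactly on a class with overlapping interactions, and to evaluate the resulting threshold.

Section 2 fixes the notation. Section 3 presents the selector, Section 4 evaluates the threshold, and Section 5 gives the matching lower bound. Section 6 derives the critical dimension and the separation rates, and Section 7 treats random design. Section 8 concludes. The longer proofs are in the Appendix.

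## 2. Problem formulation and assumptions

Let $\varphi_0=1$. For $k\in\mathbb Z^d\setminus\{0\}$, let $\varphi_k(x)=\sqrt2\cos(2\pi k\cdot x)$ if the first nonzero entry of $k$ is positive, and $\varphi_k(x)=\sqrt2\sin(2\pi k\cdot x)$ otherwise. For $f\in L^2([0,1]^d)$, put $\theta_k=\langle f,\varphi_k\rangle$. The set $J=J_f$ of relevant variables is the union of the supports of the $k$ with $\theta_k\ne0$.

For $0<\kappa<L$, let $\Sigma_s$ be the class of functions with $|J|\le s$ and
$$\sum_k k_j^2\theta_k^2\le L,\qquad \sum_{k:\,k_j\neq0}\theta_k^2\ge\kappa\qquad\text{for all } j\in J. \tag{1}$$
This is condition [C1] of [4], with $s$ in place of $d^*$. We set
$$\vartheta=L/\kappa,\qquad \rho=\vartheta-1,\qquad \nu=n\kappa .$$

The minimax probability of error is
$$\mathcal E_n=\inf_{\tilde J}\sup_{f\in\Sigma_s}\mathbf P_f(\tilde J\ne J_f).$$
In asymptotic statements, $n$ and $d$ tend to infinity, and $s\le d$, $\kappa$ and $L$ may depend on $n$ unless they are said to be fixed.

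## 3. The Gaussian white noise model

Observing $f$ in white noise of level $n^{-1/2}$ amounts to observing
$$z_k=\sqrt n\,\theta_k+\xi_k,\qquad k\in\mathbb Z^d,$$
where the $\xi_k$ are independent standard Gaussian variables.

### 3.1. An extremal problem

Let $\psi(x)=\frac12\{x-\log(1+x)\}$ be the Kullback–Leibler divergence of $N(0,1+x)$ from $N(0,1)$. This function is increasing and strictly convex on $[0,\infty)$, and
$$\frac{x^2}{4(1+x)}\le\psi(x)\le\min\Big(\frac x2,\frac{x^2}4\Big). \tag{2}$$

Let $\mathcal V_s$ be the set of nonnegative arrays $v$ on $\mathbb Z^s\setminus\{0\}$ such that
$$\sum_k k_j^2v_k\le\vartheta,\qquad \sum_{k:\,k_j\ne0}v_k\ge1,\qquad j=1,\dots,s .$$
For $1\le r\le s$, put $K_r=\{k\in\mathbb Z^s:(k_1,\dots,k_r)\ne0\}$ and define
$$\mathcal I_{s,r}(\nu)=\min_{v\in\mathcal V_s}\sum_{k\in K_r}\psi(\nu v_k),\qquad R_s(\nu)=\min_{1\le r\le s}\frac{\mathcal I_{s,r}(\nu)}r. \tag{3}$$
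One may read $\mathcal I_{s,r}$ as the least information available about $r$ hidden variables once the other $s-r$ are revealed.

**Lemma 1.** *The minima in (3) are attained. The function $R_s$ is positive and continuous on $(0,\infty)$, and*
$$R_{s+1}(\nu)\le R_s(\nu)\le\frac{\nu}{2s},\qquad R_s(c\nu)\ge cR_s(\nu)\quad\text{for }c\ge1 .$$

*Proof.* Since $\sum\|k\|^2v_k\le\vartheta s$, the convex set $\mathcal V_s$ is compact in $\ell^1$. As $\psi$ is Lipschitz, this gives attainment, positivity and continuity.

Adding a unit mass at $(0,\dots,0,1)$ maps $\mathcal V_s$ into $\mathcal V_{s+1}$ without changing the objective for $r\le s$. A unit mass at $\mathbf 1=(1,\dots,1)$ gives $\mathcal I_{s,s}\le\nu/2$. Finally, $\psi(cx)\ge c\psi(x)$ by convexity. ∎

Consequently there is a unique $\nu^*=\nu^*(s,d,\vartheta)$ such that
$$R_s(\nu^*)=\log d .$$

### 3.2. Estimation of $J$ by the largest certified set

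Let $\emptyset\neq B\subset I\subset\{1,\dots,d\}$, with $|B|=r$ and $|I|=\ell$. List the elements of $B$ first and those of $I\setminus B$ next, each in increasing order. This identifies the frequencies supported in $I$ with $\mathbb Z^\ell$, and those whose support also meets $B$ with $K_r$.

Fix a minimizer $v$ for $\mathcal I_{\ell,r}(\nu)$, put $x_k=\nu v_k$, and define
$$\Lambda_{I,B}=\frac12\sum_{k\in K_r}\Big\{\frac{x_k}{1+x_k}z_k^2-\log(1+x_k)\Big\}.$$
The series converges almost surely because $\sum x_k<\infty$.

Given $\alpha\in(0,1)$, call $I$ *certified* if
$$\Lambda_{I,B}>|B|\log(2d|I|/\alpha)\qquad\text{for every nonempty }B\subset I .$$
The empty set is always certified. Let $\hat J$ be a certified set of maximal cardinality.

**Theorem 1.** *For all $n,d,s,\kappa,L$, the condition*
$$\sqrt{R_s(n\kappa)}\ \ge\ \sqrt{\log(2ds/\alpha)}+\sqrt{12\log(s/\alpha)} \tag{4}$$
*implies $\sup_{f\in\Sigma_s}\mathbf P_f(\hat J\ne J_f)\le4\alpha$.*

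The proof is in Appendix A. Maximality is what makes the constant exact. A competitor of $J$ that contains $r$ false variables can omit at most $r$ true ones, so there are only about $(ds)^r$ such competitors.

**Remark 1.** The selector does not use $s$. If $(\kappa,L)$ is only known to belong to a grid of $K$ points, one can replace $\Lambda_{I,B}$ by its maximum over the grid, and $d$ by $Kd$ in the thresholds and in (4). The proof is unchanged apart from a union bound. This costs nothing asymptotically when $\log K=o(\log d)$.

## 4. Weighted lattice sums and the value of the threshold

For an integer vector $k$ of any length, let
$$G(k)=\sum_j(k_j^2-1)_+ .$$
Subtracting the two constraints that define $\mathcal V_s$, and summing over $j$, gives
$$\sum_kG(k)v_k\le\rho s\qquad\text{for all }v\in\mathcal V_s. \tag{5}$$
In words, a relevant variable must spend part of its smoothness budget on being relevant. The frequencies that matter therefore lie in a sublevel set of $G$, which is exponentially smaller than the Euclidean ball used in [4]. Put
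$$Z(\beta)=\sum_{k\in\mathbb Z}e^{-\beta G(k)},\qquad H(\vartheta)=\min_{\beta>0}\{\log Z(\beta)+\beta\rho\}. \tag{6}$$
At the minimizing $\beta$, the variable $G$ has mean $\rho$ under the law $e^{-\beta G}/Z(\beta)$. Thus $H(\vartheta)$ is the largest entropy of an integer random variable $k$ with $\mathbf E\max(k^2,1)\le\vartheta$. It is continuous and strictly increasing in $\vartheta$.

**Proposition 2.** *Let $\omega_s$ be the volume of the unit ball of $\mathbb R^s$.*

*(a) If $(C\vartheta)^{s/2}=o(\log d)$ for every constant $C$, then $\nu^*\sim2s\log d$.*

*(b) If $s$ is fixed and $\vartheta^{s/2}/\log d\to\infty$, then*
$$(\nu^*)^2\sim\frac{2s(s+4)}{s+2}\,\omega_s\{(s+4)\vartheta\}^{s/2}\log d .$$

*(c) Put $N_s=e^{sH(\vartheta)}/\sqrt s$. For all $s\ge1$, $\nu>0$ and $d\ge2$, with constants depending only on $\vartheta$,*
$$R_s(\nu)\asymp\min\Big(\frac\nu s,\frac{\nu^2}{N_s}\Big),\qquad \nu^*\asymp\max\big(s\log d,\ \sqrt{N_s\log d}\big).$$

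The proof is in Appendix B.

To compare with [4], let $\mathsf h(z)=\sum_{k\in\mathbb Z}z^{k^2}$, and let $l(\gamma)$ be the minimum of $\log\mathsf h(z)-\gamma\log z$ over $(0,1)$, attained at $z_\gamma$. The sufficient condition in [4] has exponent $l(\vartheta)$. The necessary condition has exponent $l(\gamma_\vartheta)$, where $\gamma_\vartheta$ is the largest integer $\gamma$ with $\gamma+\gamma/(\mathsf h(z_\gamma)-1)\le\vartheta$. Whenever $\gamma_\vartheta\ge1$,
$$l(\gamma_\vartheta)<H(\vartheta)<l(\vartheta).$$
The right inequality holds for all $\vartheta>1$, because $H(\vartheta)=\min_z\{\log(\mathsf h(z)-1+z)-\vartheta\log z\}$. For the left one, take $\gamma=\gamma_\vartheta$. The law proportional to $z_\gamma^{k^2}$ has entropy $l(\gamma)$ and satisfies $\mathbf E\max(k^2,1)=\gamma+1/\mathsf h(z_\gamma)<\vartheta$.

For $\vartheta=2$, the three exponents are approximately $1.42$, $1.69$ and $1.77$.

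## 5. Tightness of the condition

**Theorem 2.** *Assume that $d/s\to\infty$ and $\liminf\vartheta>1$. If*
$$\limsup\frac{R_s(n\kappa)}{\log(d/s)}<1,$$
*then $\mathcal E_n\to1$.*

The proof is in Appendix C. A purely Gaussian prior need not be supported in $\Sigma_s$, and we cannot enlarge $\vartheta$ to accommodate it, since the threshold depends exponentially on $sH(\vartheta)$. We therefore use Gaussian laws only for coefficients of moderate size, and repair the constraints with one extra coefficient.

Together, Theorems 1 and 2 give the main result.

**Theorem 3.** *Assume that $\log s=o(\log d)$ and $\liminf\vartheta>1$, and fix $\varepsilon\in(0,1)$.*

*(i) If $n\kappa\ge(1+\varepsilon)\nu^*$, then $\mathcal E_n\to0$. This is achieved by $\hat J$ with $\alpha=1/\log d$.*

*(ii) If $n\kappa\le(1-\varepsilon)\nu^*$, then $\mathcal E_n\to1$.*

*Proof.* By Lemma 1, $R_s(n\kappa)\ge(1+\varepsilon)\log d$ in case (i), and $R_s(n\kappa)\le(1-\varepsilon)\log d$ in case (ii). Both $\log(d/s)$ and the square of the right-hand side of (4) are equivalent to $\log d$. ∎

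The assumption $\log s=o(\log d)$ is mild. For fixed $\kappa$ and $L$, the transition occurs at $s=O(\log n)$, so the assumption holds there whenever $d$ exceeds a positive power of $n$. If only $s\le d^{1-\varepsilon}$, the same argument shows that Theorems 1 and 2 match up to a factor in $n$ that depends on $\varepsilon$ alone.

## 6. Critical dimension and exact separation rates

### 6.1. The critical intrinsic dimension

Fix $\kappa<L$. If $s=o(\log\log d)$, and in particular if $s$ is fixed, Theorem 3 and Proposition 2(a) place the transition at $n\kappa=2s\log d$. The next result describes how large $s$ can be.

**Corollary 3.** *Fix $\kappa<L$. Assume that $d\ge(\log n)^2$ and $\log d=o(n/\log n)$, and put*
$$s_n=\frac{2\log n-\log\log d+\frac12\log\log n}{H(\vartheta)} .$$
*There is a constant $C=C(\kappa,L)$ such that $\mathcal E_n\to0$ if $s\le s_n-C$, and $\mathcal E_n\to1$ if $s\ge s_n+C$.*

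*Proof.* The classes $\Sigma_s$ are nested, so it suffices to consider $s=s_n+t$ with $t$ bounded. Then $s\asymp\log n$, $s\log d=o(n)$ and $\log(d/s)\asymp\log d$. Proposition 2(c) gives
$$R_s(n\kappa)/\log d\asymp e^{-tH(\vartheta)}$$
for large $n$, with constants independent of $t$. Apply Theorem 1 with $\alpha=1/d$, and Theorem 2. ∎

### 6.2. Separation rates

The rates of separation were found in [4] up to constants. We obtain the constants.

**Corollary 4.** *Fix $s$ and $L$, and assume that $\log d=o(n)$. Put*
$$\kappa_n=\Big(\frac{2s(s+4)^{1+s/2}\,\omega_sL^{s/2}}{s+2}\cdot\frac{\log d}{n^2}\Big)^{2/(s+4)}\qquad\text{if }\ \frac{\log d}{n^{s/(s+2)}}\to0,$$
$$\kappa_n=\frac{2s\log d}n\qquad\text{if }\ \frac{\log d}{n^{s/(s+2)}}\to\infty .$$
*Then $\mathcal E_n\to0$ for $\kappa\ge(1+\varepsilon)\kappa_n$, and $\mathcal E_n\to1$ for $\kappa\le(1-\varepsilon)\kappa_n$.*

*Proof.* By nesting, we may take $\kappa=(1\pm\varepsilon)\kappa_n$. In the first case, Proposition 2(b) applies and gives $n\kappa/\nu^*\to(1\pm\varepsilon)^{1+s/4}$. In the second case, Proposition 2(a) applies and gives $n\kappa/\nu^*\to1\pm\varepsilon$. Now use Theorem 3. ∎

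## 7. Nonparametric regression with random design

We now observe $n$ i.i.d. pairs $(X_i,Y_i)$ with
$$Y_i=f(X_i)+\sigma\epsilon_i,\qquad \mathbf E[\epsilon_i\mid X_i]=0,\qquad \mathbf E[\epsilon_i^2\mid X_i]\le1 .$$
As in [4], the design has a known density $\mathsf g\ge g_{\min}>0$ on $[0,1]^d$, and $\|f\|_\infty\le L_\infty$. Let $\mathcal E_n^{\rm reg}$ be the minimax probability of error over such $f\in\Sigma_s$. Throughout this section $\kappa<L$ are fixed. We put
$$V=(1+L_\infty^2+\sigma^2)/g_{\min},\qquad \tilde Y_i=Y_i/\mathsf g(X_i).$$

### 7.1. A selector and its consistency

The selector combines sample splitting, in the spirit of cross U-statistics [8], with the median of means [12]. Let $m=\lfloor n/2\rfloor$. For $|I|=s$ and $j\in I$, define
$$\mathcal S_{I,j}=\{k:\ j\in\operatorname{supp}k\subset I,\ G(k)\le\rho s+1\},$$
$$h_{I,j}=\sum_{k\in\mathcal S_{I,j}}\Big(\frac1m\sum_{i\le m}\tilde Y_i\varphi_k(X_i)\Big)\varphi_k .$$
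From the remaining observations, form $M=\lceil16s\log d\rceil$ disjoint blocks of size $p=\lfloor m/M\rfloor$. Let $\mu_{I,j}$ be a median of the block averages of $\tilde Y_ih_{I,j}(X_i)$. Select $j$ if, for some $I\ni j$,
$$\mu_{I,j}>\tau_{I,j}:=2\|h_{I,j}\|_2\sqrt{V/p}.$$

**Theorem 4.** *This selector is uniformly consistent whenever*
$$Vs^2\max\Big(\log d,\ \sqrt{e^{sH(\vartheta)}\log d}\Big)=o(n). \tag{7}$$

Suppose that $V=n^{o(1)}$ and
$$\frac{\log\log d}{\log n}\to a\in[0,1),\qquad \frac s{\log n}\to b. \tag{8}$$
Then (7) holds as soon as $bH(\vartheta)<2-a$. The condition expected to be tight in [4, Section 8] requires $b\,l(\vartheta)\le1-a$. Hence that condition is not necessary, even under the assumptions of [4], and the admissible range of $b$ is more than twice as long.

### 7.2. Tightness of the condition

**Proposition 5.** *Let the design be uniform, the $\epsilon_i$ be standard Gaussian and independent of the design, and $\sigma>0$ be fixed. Assume that $L_\infty\ge\log n$ and $d\ge2s$. If (8) holds with $bH(\vartheta)>2-a$, then $\mathcal E_n^{\rm reg}\to1$.*

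Thus, in this setting with $\log n\le L_\infty\le n^{o(1)}$, the boundary is exactly $bH(\vartheta)=2-a$, as in white noise. Both results are proved in Appendix D.

## 8. Concluding remarks

Theorem 3 settles the problem of sharp constants raised in [4] for the white noise model, under the condition $\log s=o(\log d)$. Neither bound in [4] had the right exponent. The upper bound did not use (5). The lower bound hid all $s$ variables at once, whereas the right exponent is obtained by hiding one variable and making the others easy to find.

Some questions remain. The bounded factor in Proposition 2(c) is determined by (3), but we have no closed form for it. When $s$ is a fixed power of $d$, our bounds agree only up to a constant factor. In regression we determine the first-order boundary only, and our lower bound does not cover a fixed $L_\infty$. Finally, our selectors search over subsets, and we make no claim about computational efficiency.

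## Appendix A. Proof of Theorem 1

By Lemma 1, condition (4) remains true when $s$ is decreased. We may therefore assume that $|J|=s$. If $J=\emptyset$, only the second half of the proof is needed. Write $w_k=x_k/(1+x_k)=2\psi'(x_k)$.

**The set $J$ is certified.** Fix $B\subset J$ with $|B|=r\ge1$. Write $\Lambda=\Lambda_{J,B}$, $\mathcal I=\mathcal I_{s,r}(\nu)$ and $m_k=\sqrt n\theta_k$. All sums below run over $K_r$.

By (1), the array $(m_k^2/\nu)$ belongs to the convex set $\mathcal V_s$. First-order optimality of $x/\nu$ therefore gives
$$\Delta:=\tfrac12\sum w_k(m_k^2-x_k)\ge0 .$$
Since $w_k(1+x_k)=x_k$, we have $\mathbf E\Lambda=\mathcal I+\Delta$.

For $z\sim N(m,1)$ and $u\ge0$,
$$\log\mathbf Ee^{-u(z^2-1-m^2)/2}=\psi(u)+\frac{m^2u^2}{2(1+u)}\le\frac{u^2}4+\frac{m^2u^2}2 .$$
By (2), $\sum w_k^2\le\sum w_kx_k\le4\mathcal I$. Moreover, $\sum w_k^2m_k^2\le\sum w_km_k^2\le4\mathcal I+2\Delta$. Hence, for $0\le\lambda\le1$,
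$$\log\mathbf Ee^{-\lambda\Lambda}\le-\lambda(\mathcal I+\Delta)+\lambda^2(3\mathcal I+\Delta)\le-\lambda\mathcal I+3\lambda^2\mathcal I .$$

Let $T=r\log(2ds/\alpha)$. Since $\mathcal I\ge rR_s(\nu)$, condition (4) gives $\sqrt{\mathcal I}-\sqrt T\ge\sqrt{12r\log(s/\alpha)}$. Chernoff's bound with $\lambda=(\mathcal I-T)/(6\mathcal I)$ yields
$$\mathbf P(\Lambda\le T)\le e^{-(\mathcal I-T)^2/(12\mathcal I)}\le e^{-(\sqrt{\mathcal I}-\sqrt T)^2/12}\le(\alpha/s)^r .$$
Summing over $B$, the set $J$ fails to be certified with probability at most $\sum_{r\ge1}\binom sr(\alpha/s)^r\le e^\alpha-1$.

**No other set of size at least $s$ is certified.** Let $I\ne J$ with $|I|\ge s$. Put $B=I\setminus J$ and $r=|B|\ge1$.

Every $z_k$ that enters $\Lambda_{I,B}$ is pure noise, so $\mathbf Ee^{\Lambda_{I,B}}\le1$. By Markov's inequality, $I$ is certified with probability at most
$$\Big(\frac{\alpha}{2d|I|}\Big)^r\le\Big(\frac\alpha{d(s+1)}\Big)^r .$$
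The set $I$ is determined by $B$ and $J\setminus I$, and $|J\setminus I|\le r$. For a given $r$ there are thus at most $d^r(s+1)^r/r!$ such sets. The total probability is at most $e^\alpha-1$.

Outside these two events $\hat J=J$, and $2(e^\alpha-1)\le4\alpha$. ∎

## Appendix B. Proof of Proposition 2

Minimizing over $x$ shows that
$$2\psi(x)\ge wx+w+\log(1-w)\qquad\text{for }x\ge0,\ 0\le w<1. \tag{9}$$

**Part (a).** Lemma 1 gives $\nu^*\ge2s\log d$. For the converse, fix $\varepsilon\in(0,1)$ and put $\gamma=\vartheta/\varepsilon$. By Markov's inequality, each $v\in\mathcal V_s$ gives mass at least $1-\varepsilon$ to
$$\{k:\ k_1\ne0,\ \|k\|^2\le\gamma s\}\subset K_r .$$
The cardinality $M$ of this set satisfies
$$M\le e^{s/2}\Big(\sum_{k\in\mathbb Z}e^{-k^2/(2\gamma)}\Big)^s\le(36\gamma)^{s/2}=o(\log d).$$
For $\nu\ge\log d$, Jensen's inequality gives $\mathcal I_{s,r}\ge M\psi((1-\varepsilon)\nu/M)\sim(1-\varepsilon)\nu/2$, uniformly in $r$. Hence $R_s(\nu^*)\sim\nu^*/(2s)$.

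**Part (b).** Put $A^2=(s+4)\vartheta$ and $\Gamma=\frac{s+4}{2(s+2)}\omega_sA^s$. It suffices to show that $R_s(\nu)\sim\nu^2/(4s\Gamma)$ when $\nu=o(A^s)$, since $\sqrt{\Gamma\log d}=o(A^s)$.

Let $W_k=(A^2-\|k\|^2)_+$ if $k_1\neq0$, and $W_k=0$ otherwise. For $v\in\mathcal V_s$ we have $\sum v_kW_k\ge A^2-s\vartheta=4\vartheta$. Riemann sums give
$$\sum W_k^2\sim\frac{8\omega_sA^{s+4}}{(s+2)(s+4)}=16\vartheta^2\Gamma .$$
Apply (9) with $w_k=\nu W_k/(4\vartheta\Gamma)$, which tends to $0$ uniformly in $k$. This yields $\mathcal I_{s,r}\ge(1-o(1))\nu^2/(4\Gamma)$ for every $r$.

Conversely, let $v$ be the probability array proportional to $((1-\varepsilon)A^2-\|k\|^2)_+$ on the vectors with no zero entry. Riemann sums give
$$\sum k_j^2v_k\sim(1-\varepsilon)\vartheta,\qquad \sum v_k^2\sim(1-\varepsilon)^{-s/2}/\Gamma .$$
So $v\in\mathcal V_s$ eventually, and (2) gives $\mathcal I_{s,s}\le\nu^2\sum v_k^2/4$. Let $\varepsilon\to0$.

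**Part (c).** Constants here depend only on $\vartheta$. Let $\beta$ be the minimizer in (6) and $Z=Z(\beta)$, so that $e^{H}=Ze^{\beta\rho}$. We count lattice points by exponential tilting, in the spirit of [11].

Let $S_t$ be a sum of $t$ independent copies of $G(k)$, where $k\in\mathbb Z$ has law $e^{-\beta G}/Z$. Then
$$\#\{k\in\mathbb Z^t:G(k)=m\}=Z^te^{\beta m}\,\mathbf P(S_t=m). \tag{10}$$
The summands have mean $\rho$ and finite variance $\varsigma^2>0$. Their maximal span is one, since they take the values $0$, $3$ and $8$. Gnedenko's local limit theorem [13, Chapter VII] states that
$$\varsigma\sqrt{2\pi t}\,\mathbf P(S_t=m)-e^{-(m-\rho t)^2/(2\varsigma^2t)}\to0\qquad\text{uniformly in }m .$$
Therefore $\mathbf P(S_t=m)\le C/\sqrt{t+1}$ for all $t$ and $m$, and $\mathbf P(S_t=\lfloor\rho t\rfloor)\ge c/\sqrt t$ for large $t$.

*Upper bound on $R_s$.* Let
$$\mathcal S=\{k\in\mathbb Z^s:\ |k_1|=1,\ G(k)\le\rho(s-1)\}. \tag{11}$$
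This set is nonempty, so (10) gives $|\mathcal S|\ge cN_s$ for all $s$.

Let $v$ be the uniform probability on $\mathcal S$. If $s\ge2$, add a mass $p_0$ at $(0,1,\dots,1)$, where $p_0$ is the proportion of $k\in\mathcal S$ with $k_2=0$. By symmetry, the average of $G(k_j)$ over $\mathcal S$ is at most $\rho$ for each $j\geq 2$. Hence, for every $j$,
$$\sum_{k_j\ne0}v_k=1,\qquad \sum k_j^2v_k\le1+\rho .$$
So $v\in\mathcal V_s$. The added mass lies outside $K_1$, and (2) gives $R_s\le\mathcal I_{s,1}\le\nu^2/(4|\mathcal S|)$. The bound $R_s\le\nu/(2s)$ is in Lemma 1.

*Lower bound on $R_s$.* Put $q=(Z-1+e^{-\beta\rho})/Z<1$, and choose $c_0>0$ with $e^{\beta c_0}q=\sqrt q$. Fix $r$ and write $k=(k',k'')\in\mathbb Z^r\times\mathbb Z^{s-r}$. Define
$$U(k')=(\rho s+c_0r)\frac{|\operatorname{supp}k'|}r-G(k'),\qquad W_k=\big(U(k')-G(k'')\big)_+ .$$
Then $W$ vanishes outside $K_r$, and $W_k\le(\rho+c_0)s$. For $v\in\mathcal V_s$ we have $\sum v_k|\operatorname{supp}k'|\ge r$, so (5) gives
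$$\sum v_kW_k\ge c_0r .$$

Next we bound $\sum W_k^2$. Since $\sum_{m\in\mathbb Z}(U-m)_+^2e^{\beta m}\le Ce^{\beta U}$ for all real $U$, identity (10) implies
$$\sum_kW_k^2\le\frac{CZ^{s-r}}{\sqrt{s-r+1}}\sum_{k'}e^{\beta U(k')} .$$
The last sum factorizes over the coordinates of $k'$:
$$\sum_{k'}e^{\beta U(k')}=e^{\beta(\rho s+c_0r)}\big(Z-1+e^{-\beta(\rho s+c_0r)/r}\big)^r\le e^{\beta\rho s}Z^rq^{r/2}.$$
As $s\le r(s-r+1)$, we obtain
$$\sum W_k^2\le CN_s\sqrt r\,q^{r/2}\le C_1N_s .$$

Now apply (9) with $w_k=\lambda W_k$, where
$$\lambda=\min\Big\{\frac1{2(\rho+c_0)s},\ \frac{c_0\nu}{2C_1N_s}\Big\}.$$
Here $w_k\le1/2$, so $w_k+\log(1-w_k)\ge-w_k^2$. Thus
$$2\mathcal I_{s,r}\ge\lambda\nu c_0r-\lambda^2C_1N_s\ge\lambda\nu c_0r/2 .$$
This is the required lower bound on $R_s$, and the estimate of $\nu^*$ follows. ∎

## Appendix C. Proof of Theorem 2

Let $r$ attain the minimum that defines $R_s(\nu)$. Put $\mathcal I=\mathcal I_{s,r}(\nu)$ and $T=r\log(d/s)$, so that $T\to\infty$. There are $\varepsilon\in(0,1/4)$ and $\vartheta_0>1$ such that, for large $n$,
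$$\mathcal I\le(1-4\varepsilon)T,\qquad \vartheta\ge\vartheta_0 .$$

**Step 1: reduction.** It suffices to construct independent random variables $m_k$, $k\in\mathbb Z^s\setminus\{0\}$, which are deterministic outside $K_r$ and have the following two properties.

- **(P1)** The array $(m_k^2/\nu)$ lies in $\mathcal V_s$ with probability tending to one.
- **(P2)** Let $\Lambda$ be the log-likelihood ratio of the law of $(m_k+\xi_k)_{k\in K_r}$ with respect to pure noise. Under the former law, $\Lambda$ has mean at most $(1-2\varepsilon)T$ and variance $O(T)$.

To see this, fix a set $S$ of $s-r$ variables. The number $M$ of sets $B$ of size $r$ disjoint from $S$ satisfies
$$M=\binom{d-s+r}r\ge\Big(\frac{d-s+r}r\Big)^r\ge e^T .$$
Let $\mathbb P_B$ be the marginal law of the data when $\theta_k=m_k/\sqrt n$, with the first $r$ coordinates placed on $B$ and the others on $S$. Let $\mathbb P_0$ be the law obtained by keeping only the coefficients outside $K_r$. It does not depend on $B$.

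For any selector $\tilde J$, splitting according to the size of $d\mathbb P_B/d\mathbb P_0$ gives
$$\frac1M\sum_B\mathbb P_B(\tilde J=S\cup B)\le\mathbf P\big(\Lambda>(1-\varepsilon)T\big)+\frac{e^{(1-\varepsilon)T}}M\sum_B\mathbb P_0(\tilde J=S\cup B).$$
The last sum is at most one, so the right-hand side tends to zero by (P2) and Chebyshev's inequality. By (P1), the left-hand side is at least $(1-o(1))\inf_{f\in\Sigma_s}\mathbf P_f(\tilde J=J_f)$. Hence $\mathcal E_n\to1$.

If $\nu\le T$, take $m_{\mathbf 1}=\sqrt\nu$ and all other $m_k=0$. Then $\Lambda\sim N(\nu/2,\nu)$, and both properties hold. From now on, $\nu>T$.

**Step 2: structure of the minimizer.** Let $x=\nu v$, where $v$ is a minimizer for $\mathcal I_{s,r}$. Suppose that $k,k'\in K_r$ have the same support and $|k'_j|\le|k_j|$ for all $j$. Then
$$x_{k'}\ge x_k. \tag{12}$$
Otherwise, replacing both values by their average would preserve the constraints and strictly decrease the objective.

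Fix $0<\eta<\delta<1$, to be chosen later, and set
$$\mathcal A=\{k\in K_r:x_k>\delta\},\qquad \mathcal M=\{k\in\mathcal A\setminus\{\mathbf 1\}:x_k<1/\delta\}.$$
Then $|\mathcal A|\le T/\psi(\delta)$. Property (12) has two consequences.

First, $\mathcal A$ is closed under sign changes, so $|\operatorname{supp}k|\le|\mathcal A|$ for $k\in\mathcal A$. At most $|\mathcal A|^2=O(T^2)$ indices $j$ therefore occur in the supports of elements of $\mathcal A$.

Second, for such a $j$, let $b_j=\max_{\mathcal A}|k_j|$ and $\Omega_j=\sum_{\mathcal A}k_j^2$. Every value $1,\dots,b_j$ occurs as $|k_j|$ for some $k\in\mathcal A$, so
$$\Omega_j\ge b_j^3/3. \tag{13}$$

**Step 3: the prior.** Put $\bar x_k=x_k-\eta$ for $k\in\mathcal A$, and $\bar x_k=x_k$ otherwise. Let $u_k=\sqrt{\bar x_k}\,\zeta_k$, where the $\zeta_k$ are independent and

- standard Gaussian for $k\in\mathcal M$;
- uniform on $\{-1,1\}$ for $k\in K_r\setminus(\mathcal A\cup\{\mathbf 1\})$;
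- equal to $1$ for all other $k$.

Let $D=\eta T(1+1/\psi(\delta))$. We claim that, with probability tending to one,
$$\sum_{k_j\ne0}u_k^2\ge\nu-D,\qquad \sum_kk_j^2u_k^2\le\vartheta\nu+D\qquad\text{for all }j\le s. \tag{14}$$
For an index $j$ that occurs in no element of $\mathcal A$, this is immediate. For the other indices, the two sums have means at least $\nu-\eta|\mathcal A|$ and at most $\vartheta\nu-\eta\Omega_j$, respectively. Only the terms with $k\in\mathcal M$ fluctuate.

We use Lemma 1 of [10]: for nonnegative weights $a_k$ and independent standard Gaussian $\zeta_k$, with probability at least $1-2e^{-t}$,
$$-2\|a\|_2\sqrt t\le\sum a_k(\zeta_k^2-1)\le2\|a\|_2\sqrt t+2\|a\|_\infty t .$$
Take $t=T^{1/4}$.

For the first sum in (14), $\|a\|_2\le\sqrt{|\mathcal A|}/\delta$. Its downward deviation is thus $O(T^{5/8})$, which is eventually at most $\eta T$.

For the second sum, $\|a\|_2\le b_j\sqrt{\Omega_j}/\delta$ and $\|a\|_\infty\le b_j^2/\delta$. By (13), its upward deviation is at most $C_\delta(\Omega_j+T)^{23/24}$. This is eventually at most $\eta(\Omega_j+T)$, uniformly in $j$.

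A union bound over $O(T^2)$ indices proves (14).

To restore the exact constraints, put
$$\gamma=\frac{2D}{(\vartheta-1)\nu},\qquad D'=D+\gamma\nu\le D\,\frac{\vartheta_0+1}{\vartheta_0-1}.$$
Since $\nu>T$, for any given $\delta$ we can choose $\eta$ so small that $\gamma\le1$ and $D'\le\varepsilon T$. Define
$$m_k=\sqrt{1-\gamma}\,u_k\quad(k\ne\mathbf 1),\qquad m_{\mathbf 1}=\sqrt{(1-\gamma)\bar x_{\mathbf 1}+D'} .$$
We have $(1-\gamma)(\nu-D)+D'\ge\nu$ and $(1-\gamma)(\vartheta\nu+D)+D'\le\vartheta\nu$. Hence (14) implies (P1).

**Step 4: the likelihood ratio.** The variable $\Lambda$ is a sum of independent terms $\Lambda_k$, $k\in K_r$. For $k\ne\mathbf 1$, put $a=\mathbf Em_k^2\le x_k$. There are three cases.

- If $m_k$ is Gaussian, then $x_k<1/\delta$, and $\Lambda_k$ has mean $\psi(a)$ and variance $a^2/2$.
- If $m_k$ is deterministic, then $x_k\ge1/\delta$, and $\Lambda_k$ has mean $a/2$ and variance $a$.
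- If $m_k=\pm\sqrt a$, then $x_k\le\delta$ and $\Lambda_k=\log\cosh(\sqrt az)-a/2$. By symmetry we may take $z\sim N(\sqrt a,1)$. The inequality $\log\cosh y\le y^2/2-y^4/12+y^6/45$, together with $\mathbf Ez^2=1+a$ and $\mathbf Ez^4\ge3$, bounds the mean by $a^2/4+Ca^3$. The Gaussian Poincaré inequality bounds the variance by $a\,\mathbf E\tanh^2(\sqrt az)\le a^2(1+a)$.

Recall that $\psi(x)\sim x^2/4$ at zero and $\psi(x)\sim x/2$ at infinity. In all three cases, the mean is therefore at most $(1+e_\delta)\psi(x_k)$, where $e_\delta\to0$ as $\delta\to0$, and the variance is at most $C_\delta\psi(x_k)$.

The term $k=\mathbf 1$ has mean at most
$$(x_{\mathbf 1}+D')/2\le(1+e_\delta)\psi(x_{\mathbf 1})+\frac1{2\delta}+\frac{\varepsilon T}2,$$
and its variance is twice its mean. Summing over $k$,
$$\mathbf E\Lambda\le(1+e_\delta)\mathcal I+\frac{\varepsilon T}2+\frac1{2\delta},\qquad \operatorname{Var}\Lambda=O(T).$$
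Choose $\delta$ with $e_\delta\le\varepsilon$, and then $\eta$ as in Step 3. Property (P2) holds for large $n$. ∎

## Appendix D. Proofs of Theorem 4 and Proposition 5

**Proof of Theorem 4.** For every $h\in L^2([0,1]^d)$,
$$\mathbf E[\tilde Yh(X)]=\langle f,h\rangle,\qquad \mathbf E[\tilde Y^2h(X)^2]\le V\|h\|_2^2. \tag{15}$$
Since $V\ge1$, condition (7) gives $p\asymp n/(s\log d)$.

Condition on the first $m$ observations. By Chebyshev's inequality, each block average is within $\tau_{I,j}$ of $\langle f,h_{I,j}\rangle$ with probability at least $3/4$. By Hoeffding's inequality, the same is true of $\mu_{I,j}$ with probability at least $1-e^{-M/8}\ge1-d^{-2s}$. There are at most $d^s$ pairs $(I,j)$. So, with probability tending to one,
$$|\mu_{I,j}-\langle f,h_{I,j}\rangle|\le\tau_{I,j}\qquad\text{for all }(I,j). \tag{16}$$
If $j\notin J$, then $\langle f,h_{I,j}\rangle=0$ for every $I$. On the event (16), such a $j$ is not selected.

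Now fix $I\supset J$ with $|I|=s$. For $j\in J$, let $f_j$ be the projection of $f$ on the frequencies in $\mathcal S_{I,j}$, and put $Q_j=\|f_j\|_2^2$. By (5) and Markov's inequality,
$$Q_j\ge\kappa-\frac{\kappa\rho s}{\rho s+1}=\frac\kappa{\rho s+1}.$$
With $\beta$ the minimizer in (6), we also have $|\mathcal S_{I,j}|\le e^{\beta(\rho s+1)}Z(\beta)^s=e^{\beta}e^{sH}$.

By (15), the variable $\langle f,h_{I,j}\rangle$ has mean $Q_j$ and variance at most $VQ_j/m$. Hence it is at least $Q_j/2$ for all $j\in J$, except on an event of probability $O(Vs^2/n)=o(1)$. Again by (15),
$$\mathbf E\sum_{j\in J}\|h_{I,j}-f_j\|_2^2\le CVse^{sH}/n .$$
It follows that, uniformly in $f$,
$$\max_{j\in J}\frac{\tau_{I,j}}{Q_j}=O\bigg(\sqrt{\frac{Vs^2\log d}n}\bigg)+O_{\mathbf P}\bigg(\frac{Vs^2\sqrt{e^{sH}\log d}}n\bigg)=o_{\mathbf P}(1).$$
With probability tending to one, we thus have $\mu_{I,j}\ge Q_j/2-\tau_{I,j}>\tau_{I,j}$ for all $j\in J$. ∎

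**Proof of Proposition 5.** Choose $\vartheta'\in(1,\vartheta)$ with $bH(\vartheta')>2-a$, and $\kappa'>\kappa$ with $\kappa'\vartheta'<L$. Take the set $\mathcal S$ of (11) and the mass $p_0$, both for the parameter $\vartheta'$. Since $|\mathcal S|\ge ce^{sH(\vartheta')}/\sqrt s$, assumption (8) gives
$$n^2/|\mathcal S|=o(\log d).$$

Let $f=f_0+F$, where
$$f_0=\sqrt{\kappa'p_0}\,\varphi_{(0,1,\dots,1)},\qquad F=\sum_{k\in\mathcal S}\theta_k\varphi_k,$$
and the $\theta_k$ are independent $N(0,\kappa'/|\mathcal S|)$ variables.

*The prior is concentrated on the class.* For each $j$, the two sums in (1) have means at most $\kappa'\vartheta'$ and equal to $\kappa'$, respectively. Their variances are $O(s^2/|\mathcal S|)$, and $|\mathcal S|$ is exponentially large in $s$. So (1) holds with probability tending to one.

Since $\mathcal S=-\mathcal S$ and $\varphi_k^2+\varphi_{-k}^2=2$, we have $F(x)\sim N(0,\kappa')$ for every $x$. The trigonometric polynomial $F$ has degree $O(\sqrt s)$ in each variable. By Bernstein's inequality for its partial derivatives, $\|F\|_\infty$ is at most twice the maximum of $|F|$ on a grid of mesh $cs^{-3/2}$. This grid has $e^{O(s\log s)}$ points, so
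$$\|f\|_\infty=O_{\mathbf P}(\sqrt{s\log s})=o_{\mathbf P}(\log n).$$

*The hidden variable cannot be found.* Place coordinates $2,\dots,s$ on fixed variables, and the first coordinate on any of the remaining $d-s+1$. This gives mixture laws $\mathbb P_1,\dots,\mathbb P_{d-s+1}$. Let $\mathbb P_0$ have the same design, with the $Y_i-f_0(X_i)$ i.i.d. $N(0,\sigma^2+\kappa')$ and independent of it.

Given the design, under $\mathbb P_j$ the vector $(Y_i-f_0(X_i))_i$ is centred Gaussian with covariance $(\sigma^2+\kappa')(\mathrm{Id}+A)$. The matrix $A$ has zero diagonal, and its eigenvalues $\lambda_i$ are at least $-\kappa'/(\sigma^2+\kappa')>-1$. By orthonormality of the $\varphi_k$, each off-diagonal entry of $A$ has mean square at most $1/|\mathcal S|$. Therefore
$$\mathrm{KL}(\mathbb P_j,\mathbb P_0)=\frac12\,\mathbf E\sum_i\{\lambda_i-\log(1+\lambda_i)\}\le C\,\mathbf E\|A\|_F^2\le\frac{Cn^2}{|\mathcal S|}=o(\log d).$$
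By Fano's inequality, the average probability of misidentifying $j$ is at least
$$1-\frac{o(\log d)+\log2}{\log(d-s+1)}\to1 .$$
The prior gives the class probability $1-o(1)$, so $\mathcal E_n^{\rm reg}\to1$. ∎
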